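\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{C}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newcommand{\Co}{\mathbb C}
\newcommand{\A}{\mathcal A}
\title{On the Monodromy Criterion in the Center Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A theorem of A.~Brudnyi says that the equation $v'=\sum_{i\ge1}a_i(x)v^{i+1}$
determines a center exactly when a certain linear equation over the algebra
with relation $[S_1,S_2]=-S_2^2$ has trivial monodromy. We give a short proof
by solving the linear equation in closed form in terms of $v$.
\end{abstract}

\noindent{\Large\bf Contents}\medskip

\noindent
{\bf 1.\ \ Introduction.}\\
{\bf 2.\ \ Monodromy and the First Return Map.}\\
{\bf 3.\ \ Proofs of Results of Section 2.1.}\\
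{\bf 4.\ \ Proofs of Results of Section 2.2.}

\section{Introduction.}

{\bf 1.1.} Let $a_1,a_2,\dots$ be measurable complex-valued $2\pi$-periodic
functions with $|a_i(x)|\le l^i$ for some $l>0$. For small $r\in\Co$ the
equation
\begin{equation}\label{ode}
\frac{dv}{dx}=\sum_{i=1}^{\infty}a_i(x)v^{i+1}
\end{equation}
has a unique Lipschitz solution $v(x;r)$ on $[0,2\pi]$ with $v(0;r)=r$.
(Differential equations are understood to hold almost everywhere.) The
{\em first return map} is $P(r):=v(2\pi;r)$, and (\ref{ode}) determines a
{\em center} if $P(r)=r$ for all small $r$. Recognizing centers from the
coefficients $a_i$ is the Center Problem. Poincar\'e's Center-Focus problem
for planar vector fields takes this form in polar coordinates.

\medskip\noindent
{\bf 1.2.} Brudnyi [Br1, Theorem 2.1] showed that (\ref{ode}) determines a
center if and only if a linear equation over a non-commutative algebra $\A$
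has trivial monodromy (Theorem \ref{main} below). His proof
[Br1, Sections 4.2--4.4] turns (\ref{ode}) into an infinite linear system for
$v,v^2,v^3,\dots$ and writes this system in terms of two operators on power
series. He brings the elements of $\A$ to a normal form and proves that the two
operators represent $\A$ faithfully. He then treats the system by majorants,
truncations and a Vandermonde determinant. This last part can be shortened by
recognizing the fundamental matrix of the system as the matrix of the
substitution $f\mapsto f\circ v$ (cf.\ [Br3, Section 6]). That shows only that
the monodromy of a center {\em acts} trivially, so the normal form and the
faithfulness theorem are still needed to return to $\A$.

From the same construction Brudnyi obtained the Taylor coefficients of $P$ as
sums of iterated integrals ([Br1, Theorem 2.2], [Br2]). For finitely many
nonzero $a_i$ this expansion is due to Devlin [D1], [D2]. It was later studied
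by means of Hopf algebras in [EG], [Br3], and Gavrilov [G, Section 2] derived it
briefly from a first integral. The expansion does not by itself give the
monodromy criterion: it supplies one scalar equation in each degree $n$, while
the monodromy has $n$ scalar components in that degree.

\medskip\noindent
{\bf 1.3.} The proof given here stays inside $\A$ and consists of two
differentiations. The first shows that conjugating a generator by the
fundamental solution $F$ produces the solution of (\ref{ode}). The second shows
that $F$ is an ordered exponential of $1/r-1/v(x;r)$. We need neither the
infinite system, nor a normal form, nor a faithful representation. Apart from
the defining relation, the only property of $\A$ that we use is that one
generator is not nilpotent.

Both steps have antecedents outside the Center Problem. The conjugation is the
Heisenberg picture of quantum mechanics. Expressing an operator exponential
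through the flow of a vector field is a known technique of normal ordering,
developed by Viskov and others, see [MS]. The closest result known to us is that
of Meljanac and \v{S}trajn [M\v{S}, Proposition 2.1], who use the same
conjugation for autonomous flows in the Weyl algebra. Proposition \ref{closed}
is a non-autonomous counterpart of their formula for $\A$, with
$-(tS_2)^{-1}$ formally in the role of the momentum. They obtain the formula by
extracting the coefficients of a normally ordered expansion, whereas we read it
off from equation (\ref{twosided}). None of these results is used below.

Section 2 contains the statements, and Sections 3 and 4 the proofs.

\section{Monodromy and the First Return Map.}

{\bf 2.1.} Let $\A$ be the complex associative algebra with unit $I$,
generators $S_1,S_2$ and the single relation
\begin{equation}\label{rel}
S_1S_2-S_2S_1=-S_2^2 .
\end{equation}
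Let $\A[[t]]$ be the algebra of formal power series over $\A$ in a central
variable $t$. Attach to (\ref{ode}) the linear equation
\begin{equation}\label{lin}
\frac{dF}{dx}=\omega(x)F,\qquad
\omega(x):=\sum_{i=1}^{\infty}a_i(x)t^iS_1S_2^{i-1}.
\end{equation}
From now on $F(x)\in\A[[t]]$ denotes its solution with $F(0)=I$. The
{\em monodromy} of (\ref{lin}) is the homomorphism $\rho(n):=F(2\pi)^n$,
$n\in\mathbb Z$. It is trivial when $F(2\pi)=I$.

\begin{Th}[Brudnyi]\label{main}
The monodromy of (\ref{lin}) is trivial if and only if (\ref{ode}) determines
a center.
\end{Th}

Put $U:=tS_1$ and $Z:=tS_2$. For $f=\sum f_nr^n\in\Co[[r]]$ write
$f(Z):=\sum f_nS_2^nt^n\in\A[[t]]$. Both $v(x;r)$ and
$$
h(x;r):=\frac1r-\frac1{v(x;r)}
$$
are power series in $r$ (see Section 3.1), so $Z$ may be substituted in them.
Each of the following identities gives one half of the theorem.

\begin{Proposition}\label{closed}
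For all $x\in[0,2\pi]$,
\begin{gather}
F(x)^{-1}ZF(x)=v(x;Z),\label{conj}\\
F(x)=\sum_{k=0}^{\infty}\frac{1}{k!}\,U^k\,h(x;Z)^k.\label{expo}
\end{gather}
\end{Proposition}

\noindent
{\bf 2.2.} These identities also describe the monodromy when there is no
center. Write $P(r)=r+\sum_{n\ge1}c_nr^{n+1}$.

\begin{C}\label{cor}
(a) Two equations of the form (\ref{ode}) have the same first return map if
and only if the attached equations (\ref{lin}) have the same monodromy.\\
(b) If $c_j=0$ for all $j<n$, then
$F(2\pi)\equiv I+c_nS_1S_2^{n-1}t^n \pmod{t^{n+1}}$.
\end{C}

For completeness we include the explicit center conditions discussed in
Section 1.2. They are stated in terms of the iterated integrals
$$
I_{i_1,\dots,i_k}:=\idotsint\limits_{0\le s_1\le\dots\le s_k\le2\pi}
a_{i_k}(s_k)\cdots a_{i_1}(s_1)\,ds_1\cdots ds_k .
$$

\begin{Th}[Devlin, Brudnyi]\label{coef}
The series $P(r)$ converges absolutely for small $r$, and
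$$
c_n=\sum_{i_1+\dots+i_k=n}\ \Bigl(\,\prod_{j=1}^{k}(n+1-i_1-\dots-i_j)\Bigr)
I_{i_1,\dots,i_k},
$$
where $k$ and all $i_j$ are positive integers. The centers are exactly the
equations for which all these sums vanish.
\end{Th}

\section{Proofs of Results of Section 2.1.}

Section 3.1 records the routine facts that give meaning to the statements. The
argument itself is in Sections 3.2 and 3.3. A prime denotes $d/dx$.

\medskip\noindent
{\bf 3.1.} On the disk $|v|\le\delta:=1/(100\,l)$ the right-hand side of
(\ref{ode}) vanishes at $0$ and has Lipschitz constant at most
$\sum_{i\ge1}(i+1)100^{-i}<1/(4\pi)$. So for $|r|<\delta/2$ the Picard
iterations stay in this disk and converge uniformly. Hence $v(x;r)$ is
holomorphic in $r$, and $v(x;0)=0$. Expanding the integral form of (\ref{ode})
in powers of $r$ gives
$$
v(x;r)=r+\sum_{n=1}^{\infty}v_n(x)r^{n+1},
$$
where the $v_n$ are Lipschitz, $v_n(0)=0$, and (\ref{ode}) holds as an identity
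of power series in $r$. Therefore
$h=(v_1+v_2r+\cdots)/(1+v_1r+\cdots)$ is also a power series with Lipschitz
coefficients, and
\begin{equation}\label{hder}
h(0;r)=0,\qquad h'=\frac{v'}{v^2}=\sum_{i=1}^{\infty}a_iv^{i-1}.
\end{equation}

By a {\em path} we mean a series $Y(x)=\sum_{n\ge0}Y_n(x)t^n$ in which each
$Y_n$ is a Lipschitz map of $[0,2\pi]$ into a finite-dimensional subspace of
$\A$. Paths are differentiated coefficientwise and obey the product rule. The
solution $F$ is the path obtained by integrating (\ref{lin}) one coefficient
at a time. Since $F_0=I$, its inverse $F^{-1}=\sum_{k\ge0}(I-F)^k$ is a path,
and $(F^{-1})'=-F^{-1}\omega$.

Call a differential equation for a path $Y$ {\em triangular} if it expresses
each $Y_n'$ through $x$ and $Y_0,\dots,Y_{n-1}$. By induction on $n$, two
solutions of a triangular equation with the same initial value coincide.

\medskip\noindent
{\bf 3.2. Proof of Proposition \ref{closed}.}
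We have $\omega=\sum a_iUZ^{i-1}$ and, by (\ref{rel}), $ZU-UZ=Z^2$. Thus
$Z\omega-\omega Z=\sum a_iZ^{i+1}$, and the path $W:=F^{-1}ZF$ satisfies
$$
W'=F^{-1}(Z\omega-\omega Z)F=\sum_{i=1}^{\infty}a_iW^{i+1},\qquad W(0)=Z.
$$
By (\ref{ode}), the path $v(x;Z)$ solves the same initial value problem. Both
paths are divisible by $t$, and for such paths the equation is triangular.
Hence $W=v(x;Z)$, which is (\ref{conj}).

Now put $H:=h(x;Z)$. By (\ref{hder}), $H(0)=0$ and $H'=\sum a_iW^{i-1}$.
Since $Z^{i-1}F=FW^{i-1}$, equation (\ref{lin}) becomes
\begin{equation}\label{twosided}
F'=UFH'.
\end{equation}
This equation is triangular because $U=tS_1$ is divisible by $t$. For the same
reason $E:=\sum_{k\ge0}U^kH^k/k!$ is a well-defined path. The elements $H$ and
$H'$ are scalar power series in $Z$, so they commute, and
$$
E'=\sum_{k=1}^{\infty}\frac{U^kH^{k-1}H'}{(k-1)!}=UEH',\qquad E(0)=I.
$$
Hence $F=E$, which is (\ref{expo}).\hfill$\Box$

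\medskip\noindent
{\bf 3.3. Proof of Theorem \ref{main}.}
If (\ref{ode}) determines a center, then $h(2\pi;r)=1/r-1/P(r)=0$, and
(\ref{expo}) gives $F(2\pi)=I$.

Conversely, if $F(2\pi)=I$, then (\ref{conj}) gives $P(Z)=Z$, that is,
$c_nS_2^{n+1}=0$ for all $n\ge1$. No power of $S_2$ is zero in $\A$, because
(\ref{rel}) is satisfied by the operators $S_1f=-z^2\,df/dz$ and $S_2f=zf$ on
$\Co[z]$. So all $c_n$ vanish, and $P(r)=r$ for small $r$.\hfill$\Box$

\begin{R}
{\rm The non-nilpotency of $S_2$ cannot be dispensed with. In a quotient of
$\A$ where $S_2^n=0$, the equation $v'=v^{n+2}$ has $\omega=0$, although it
does not determine a center.}
\end{R}

\section{Proofs of Results of Section 2.2.}

{\bf Proof of Corollary \ref{cor}.}
(a) By (\ref{expo}), $P$ determines $F(2\pi)$. By (\ref{conj}), $F(2\pi)$
determines $P(Z)$, and hence $P$, since no power of $S_2$ is zero.

(b) Under the hypothesis, $h(2\pi;r)\equiv c_nr^{n-1}\pmod{r^n}$. So at
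$x=2\pi$ the $k$-th term of (\ref{expo}) is divisible by $t^{kn}$, and the
term with $k=1$ is $c_nS_1S_2^{n-1}t^n$ modulo $t^{n+1}$.\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{coef}.}
Convergence was shown in Section 3.1. For the coefficients we use the standard
iteration that leads to Chen--Fliess series [F]; no novelty is claimed for it.
By (\ref{ode}), for every $m\ge1$,
$$
v(x;r)^m=r^m+m\sum_{i=1}^{\infty}\int_0^xa_i(s)\,v(s;r)^{m+i}\,ds
$$
as power series in $r$. Start with $m=1$, $x=2\pi$, and repeatedly apply the
identity to the power of $v$ under the integral sign. Each application raises
the exponent, so after $n+1$ applications the terms still containing $v$ are
divisible by $r^{n+2}$. Choosing successively the indices
$i_k,i_{k-1},\dots,i_1$, and then the term free of $v$, contributes
$$
1\cdot(1+i_k)(1+i_k+i_{k-1})\cdots(1+i_k+\dots+i_2)\,
I_{i_1,\dots,i_k}\,r^{1+i_1+\dots+i_k}.
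$$
If $i_1+\dots+i_k=n$, the $k$ numerical factors are $n+1-i_1-\dots-i_j$ for
$j=k,\dots,1$. This proves the formula for $c_n$. The last assertion follows
from the definition of a center.\hfill$\Box$

\end{document}
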